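\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fold}{\mathrm{Fold}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{Linear-Time Privacy Amplification with Polylogarithmic Seed and On-Chip Memory for Quantum Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Privacy Amplification (PA) in Quantum Key Distribution (QKD) must process very long blocks, while a field-programmable gate array (FPGA) can multiply only short ones. The FPGA scheme that reaches $10^8$ input and output bits bridges this gap with a quadratic number of multiplications and a seed longer than the input. In this paper, we present a PA algorithm that maps $N$ bits to any output size with at most $8\lceil N/\gamma\rceil+247$ multiplications of $\gamma$-bit sub-blocks. For security parameter $\varepsilon$, a sub-block length $\gamma=O(\log N\log(N/\varepsilon))$ suffices. The algorithm uses $O(\gamma)$ bits of on-chip memory and $O(\gamma\log N)$ seed bits, and we prove that it meets the quantum leftover hash bound up to an additive $\varepsilon$. With a linear-size multiplication unit, its total cost is linear in $N$. To our knowledge, it is the first PA algorithm that combines linear time, polylogarithmic seed and optimal entropy loss at all output sizes. For $10^9$ input bits and output ratios of $0.1$ and $0.5$, it needs 16 and 80 times fewer multiplications than the earlier scheme at the same operand length. All results are analytical.
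\end{abstract}

\section{Introduction}
\IEEEPARstart{Q}{uantum} Key Distribution (QKD) gives two distant parties a common key whose secrecy rests on no computational assumption \cite{BB84}. After reconciliation, the parties hold a string about which the eavesdropper has partial quantum information. Privacy amplification (PA) compresses these $N$ bits into $l$ secret bits with the help of a public random seed \cite{BBCM,Renner}.

The finite-size effect forces $N$ to be large. High-rate Discrete Variable (DV)-QKD systems use $N\approx10^8$, with $l$ a sizeable fraction of $N$ \cite{Yuan}. Protocols with weaker device assumptions can require about $10^{11}$ bits \cite{Ng}.

Such blocks do not fit in the memory of an FPGA. Toeplitz designs typically handle $10^6$ bits \cite{Li}, and the design of \cite{Yan} accepts $10^8$ bits but has a short output. Cheng, Mao, Xu and Li \cite{Cheng} reached $10^8$ bits for both sizes with the DM3H family. Their algorithm performs one multiplication for every pair of an input and an output sub-block. Its reported throughput therefore falls from 125~Mbps at $10^8$ bits to 12~Mbps at $10^9$ bits, and it consumes about $N+l$ seed bits. Sampled sub-block hashing \cite{Ng} shortens the blocks, but it loses key and is proved for a particular class of protocols.

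Theory removes these costs only one at a time. Universal hashing is possible in linear time \cite{IKOS,DI,BIR}, but with a seed of linear length. Trevisan's extractor is quantum-proof with a polylogarithmic seed \cite{DPVR}, but the implementation of Doron and Ribeiro \cite{DR} is linear only for $l\le N/(\log(1/\varepsilon)\,\mathrm{polylog}\,N)$. The logarithmic-seed extractors of \cite{DR} and of Cheng and Wu \cite{CW} have superlinear time bounds and give up a constant fraction of the entropy.

In this paper, we obtain linear time, a polylogarithmic seed, polylogarithmic on-chip memory and the full leftover-hash key length together. We introduce the Shift-Extract-Fold (SEF) hash family and prove that it is secure for every source with sufficient min-entropy given quantum side information. The resulting algorithm needs about eight multiplications per input sub-block, whatever the input and output sizes. The constants are explicit, and the operand length of \cite{Cheng} suffices for all $N\le10^{12}$ at $\varepsilon=10^{-10}$.

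Section II reviews existing hash families, introduces SEF, and proves the security of the algorithm. Section III describes an architecture and bounds its cost. Section IV compares the result with earlier schemes, and Section V concludes.

\section{Linear-Time Privacy Amplification Algorithm}

We first recall what universal hashing achieves and why it needs a long seed. We then define two operations that shorten a buffer with a short seed, and combine them into a PA algorithm.

\subsection{Existing Hash Families and Their Security}

Logarithms are binary, $\|\cdot\|$ is the operator norm, and $H$ is the von Neumann entropy. A \emph{state} is a finite-dimensional positive operator of trace at most one. A classical-quantum (cq) state $\rho_{XE}=\sum_x|x\rangle\langle x|\otimes\rho_x$ is a \emph{$k$-source} if $\rho_x\le2^{-k}\sigma$ for all $x$ and some state $\sigma$. This means $H_{\min}(X|E)\ge k$. The public seed $S$ is independent of $XE$, and $\pi_K$ is the uniform state of $K$.

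The standard security statement is the leftover hash lemma \cite{Renner,TSSR}. We use the following form.

\begin{lemma}\label{lem:lhl}
Let $K$ be an $l$-bit hash of a $k$-source. If any two distinct inputs collide with probability at most $(1+\zeta)2^{-l}$, then
\begin{equation}
\|\rho_{KSE}-\pi_K\otimes\rho_{SE}\|_1\le2^{(l-k)/2}+\sqrt\zeta .
\end{equation}
\end{lemma}
\begin{proof}
For $0<t<1$, put $\tau=(1-t)\sigma+t\rho_E$ and $\langle P,Q\rangle=\Tr\tau^{-1/2}P\tau^{-1/2}Q$. This form is nonnegative on positive operators. A Hermitian $P$ on $KE$, supported where $\tau$ is, satisfies $\|P\|_1^2\le2^l\langle P,P\rangle$ \cite{Renner}. Applying this for each seed and averaging bounds the squared distance by
\[
2^l\sum_x\langle\rho_x,\rho_x\rangle+\zeta\langle\rho_E,\rho_E\rangle\le\frac{2^{l-k}}{1-t}+\frac\zeta t .
\]
The infimum over $t$ is $(2^{(l-k)/2}+\sqrt\zeta)^2$.
\end{proof}

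A universal family has $\zeta=0$ and loses $2\log(1/\varepsilon)$ bits, which is optimal up to an additive constant \cite{RT}. Toeplitz hashing and DM3H are universal. However, for $l<N$ every hash function has a collision, so a universal family has at least $2^l$ members. A short seed thus requires a different argument. We use universal hashing only on short pieces, through the following building block.

\begin{definition}[\cite{DI}]
A random binary $\gamma\times\gamma$ matrix $M$ is \emph{uniform-output} if $Mx$ is uniform for every $x\ne0$. A \emph{multiplication} is one evaluation of $Mx$.
\end{definition}

Examples are a random Toeplitz matrix and the product with a random element of $\mathrm{GF}(2^\gamma)$. The condition says that $y^TMx$ is unbiased for all $x,y\ne0$. Hence $M^T$ is also uniform-output, as noted in \cite{BIR}. All matrices $M_i$ below are independent and uniform-output, and addition of bit strings is XOR.

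Errors are tracked with the Bures distance $\beta(\rho,\tau)$, the least Euclidean distance between purifications of $\rho$ and $\tau$. By Uhlmann's theorem, one purification may be fixed in advance. The distance is a metric, does not increase under channels, and satisfies \cite{Watrous,Bhatia}
\begin{gather}
\beta(\rho,\tau)^2\le\|\rho-\tau\|_1\le2\beta(\rho,\tau),\label{eq:b1}\\
\textstyle\beta(\sum_i\rho_i,\sum_i\tau_i)^2\le\sum_i\beta(\rho_i,\tau_i)^2,\label{eq:b2}\\
\textstyle\sum_i\big(\sqrt{\mu_i(\rho)}-\sqrt{\mu_i(\tau)}\big)^2\le\beta(\rho,\tau)^2.\label{eq:b3}
\end{gather}
Equality holds in \eqref{eq:b2} for direct sums. In \eqref{eq:b3}, $\mu_i$ is the $i$th largest eigenvalue, and the bound is Mirsky's inequality for the coefficient matrices of the purifications.

We write $H_{\min}^\eta(X|E)\ge k$ if the state is within Bures distance $\eta$ of a $k$-source. We also put $\Delta(K|F)=\beta(\rho_{KF},\pi_K\otimes\rho_F)$. Moving the input of a hash by $\eta$ changes $\Delta$ by at most $2\eta$.

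\subsection{New Shift-Extract-Fold Hash Family}

One seed can hash many blocks if each block has entropy given the preceding ones \cite{NZ}. We create this situation by writing the data as an array and rotating each row at random. When the entropy rate is high, we extract key bits from the first columns. When it is low, we compress those columns with the transposed map. Either operation shortens the buffer by a constant fraction.

Several ideas come from earlier work. Successive shifts of a sample point appear in \cite{TZS}, and repeated condensing appears in \cite{RSW}. Our analysis splits a state by spectral projectors and recombines the pieces, following K\"onig and Renner \cite{KR}. Their sampling theorem treats one sample whose bit length exceeds the total number of words, whereas we need many short, correlated samples. The analysis of folding uses the duality between PA and data compression \cite{Renes,TH}.

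Fix $N\ge2$ and $0<\varepsilon<1$. Choose integers $w$ and $c$, with $c$ divisible by 8, according to
\begin{equation}\label{eq:par}
\begin{gathered}
\lambda=\lceil\log(N^3/\varepsilon^2)\rceil,\qquad\delta=2^{-\lambda},\\
w\ge25\log N,\qquad c\ge30\lambda,\\
B=cw,\qquad\gamma=B/8,\qquad m_0=\lceil N/\gamma\rceil .
\end{gathered}
\end{equation}
A \emph{word} has $w$ bits and a \emph{sub-block} has $\gamma$ bits.

\begin{definition}[SEF]
Let $X$ consist of $m$ sub-blocks, $48\le m\le m_0$. Put $n=\lfloor m/8\rfloor$ and $J=\lfloor m/48\rfloor$. Arrange the first $8n$ sub-blocks as $c$ rows of $n$ words, and set the other $r\le7$ sub-blocks aside. Rotate row $i$ cyclically by an independent uniform $s_i\in\mathbb Z_n$. Call the resulting columns $C_1,\dots,C_n$, and split each into sub-blocks $(x_1,\dots,x_8)$. The following operations act on $C_1,\dots,C_J$, with the same $M_1,\dots,M_7$ for every column.
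\begin{itemize}
\item $\Ext$ outputs $x_8+\sum_{t=1}^7M_tx_t$ as key and deletes $x_8$.
\item $\Fold$ replaces $x_t$ by $x_t+M_tx_8$ for $t\le7$ and deletes $x_8$.
\end{itemize}
Each takes $7J$ multiplications and leaves $m-J$ sub-blocks.
\end{definition}

Throughout this subsection $m_0\ge48$. Then $N>47\gamma>13000\log^2N$, which forces $N>2^{22}$. It follows that
\begin{equation}\label{eq:size}
\begin{gathered}
w\ge550,\quad c\ge1980,\quad B\ge16500\lambda,\\
m\gamma\le1.03N,\quad4nw\le N/256,\quad8\cdot2^{-N/2}\le\delta .
\end{gathered}
\end{equation}

\subsubsection{Entropy of the shifted columns}
The proof uses a measurement that is never performed in the protocol. Let $\omega$ be a normalized cq state, and let $F$ consist of $E$ and some classical words. For each integer $a$, let $\Pi_a$ project onto the eigenvalues of $\omega_F$ in $(2^{-a-1},2^{-a}]$. \emph{Measuring $F$} gives outcome $a$ with probability $p_a=\Tr\Pi_a\omega$ and leaves $\omega^a=\Pi_a\omega\Pi_a/p_a$. All words remain classical. The marginal $\omega^a_F$ is \emph{nearly flat}, meaning that its nonzero eigenvalues differ by a factor of at most two.

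\begin{lemma}\label{lem:step}
Let $A$ be a classical register of $D\ge16$ bits, and let $\omega_{AF}$ be nearly flat with entropy $h$. Measure $F$, and define the gain $g=\max\{0,h-a-2\}$. Then $g\le D$ and
\begin{enumerate}
\item[(a)] $\omega^a_{AF}\le2^{-g}I_A\otimes\omega^a_F$;
\item[(b)] $h-H(F)_{\omega^a}\le g+2+\log(1/p_a)$;
\item[(c)] $-2\le\Ex g-H(A|F)_\omega\le4$;
\item[(d)] $\sum_a\sqrt{p_a}\le\sqrt{4D}$, and the outcome has Shannon entropy at most $\log(4D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near flatness gives $\|\omega_{AF}\|\le2^{1-h}$ and $\operatorname{rank}\omega_{AF}\le2^{h+1}$. The marginal $\omega_F$ is the sum of the $2^D$ diagonal blocks of $\omega_{AF}$. So its norm is at most $2^{D+1-h}$ and its rank is at most $2^{h+1}$. Therefore
\begin{equation}\label{eq:tail}
a>h-D-2,\qquad\Pr[a\ge t]\le2^{h+1-t},
\end{equation}
and in particular $g\le D$.

We have $\omega^a_{AF}\le2^{1-h}I_A\otimes\Pi_a/p_a$ and $\omega^a_F\ge2^{-a-1}\Pi_a/p_a$. This proves (a) when $g>0$. When $g=0$, (a) holds because $A$ is classical. Part (b) follows from $\|\omega^a_F\|\le2^{-a}/p_a$.

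For (c), note that $H(F)_\omega-1\le\Ex a\le H(F)_\omega$. Thus $\Ex(h-a-2)$ lies between $H(A|F)_\omega-2$ and $H(A|F)_\omega-1$. By \eqref{eq:tail}, taking the positive part adds at most $\int_0^\infty\min\{1,2^{3-t}\}\,dt<5$.

For (d), at most $D+3$ outcomes have $a\le h+1$. They contribute at most $\sqrt{D+3}$ by the Cauchy--Schwarz inequality. The others contribute at most $1/(1-2^{-1/2})<3.42$ by \eqref{eq:tail}. The total is at most $\sqrt{4D}$ for $D\ge16$. Finally, Shannon entropy is at most the R\'enyi entropy $2\log\sum_a\sqrt{p_a}$.
\end{proof}

\begin{theorem}\label{thm:shift}
Let $\omega_{XE}$ be a normalized cq state with $d=\dim E$. Suppose that $\|\omega_{XE}\|\le2^{-\kappa}/d$, where $\kappa\ge(m-J)\gamma/2-\lambda-2$. Let $S=(s_1,\dots,s_c)$. Then, for $0\le j<J$,
\begin{equation}
H_{\min}^{\sqrt{2\delta}}(C_{j+1}|C_1\cdots C_jSE)\ge\gamma+3\lambda .
\end{equation}
\end{theorem}
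\begin{proof}
Split rotated row $i$ into its first $j$ words $V_i$, its next word $Y_i$, and the remainder $U_i$. Then $C_{j+1}=Y_1\cdots Y_c$, and the $V_i$ together form $C_1\cdots C_j$. Put $F_0=XE$. Obtain $F_{2i-1}$ from $F_{2i-2}$ by removing $U_i$, and obtain $F_{2i}$ by also removing $Y_i$.

Measure $F_0,F_1,\dots,F_{2c}$ in turn, each time with the projectors of the current state. The shift $s_i$ is not needed before step $2i-1$, so we may draw it then. Lemma~\ref{lem:step} applies to all steps except step 0. Let $f_i$ and $g_i$ be the gains for removing $U_i$ and $Y_i$.

\emph{Step 1: the outcomes are not too spread out.}
For fixed shifts, let $P_\ba$ be the probability of the outcome sequence $\ba$. The initial state has norm at most $1/d$ and rank at most $2^{m\gamma}d$. So the proof of Lemma~\ref{lem:step}(d) also covers step 0, with $D=m\gamma$. Multiplying the bounds of all steps gives
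\[
\sum_\ba\sqrt{P_\ba}\le Z,\qquad Z^2=8N(16nw^2)^c .
\]
By \eqref{eq:size}, $\log(16nw^2)\le\log N+\log w-6\le0.0457w$ and $\log(8N)\le\lambda$. Hence
\begin{equation}\label{eq:Z}
\log Z^2\le0.046B,\qquad\Pr[P_\ba<\delta^2/Z^2]\le\delta .
\end{equation}

\emph{Step 2: the total gain is large.}
After step 0, the entropy of $F_0$ is at least $\kappa+\log d-\log(1/p_{a_0})$. The final entropy of $F_{2c}$ is at most $\log d+jB+r\gamma$. Summing Lemma~\ref{lem:step}(b) gives
\[
\sum_i(f_i+g_i)\ge\kappa-jB-r\gamma-4c-\log(1/P_\ba).
\]
Suppose $P_\ba\ge\delta^2/Z^2$. Since $4c+3\lambda+2+\log Z^2<B/16$ and $r\gamma/2\le7B/16$, the right side is at least
\[
\Big(\frac n2-\frac12-\frac J{16}-j\Big)B\ge\frac38(n-j)B .
\]
The last inequality uses $j\le J-1$ and $n\ge6J$. Define
\[
v_i=\frac{f_i+g_i}{(n-j)w},\qquad y_i=\frac{g_i}w,
\]
both in $[0,1]$. We have shown that $\sum_iv_i\ge3c/8$, except with probability $\delta$.

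\emph{Step 3: the column receives its share.}
Condition on everything before $s_i$ is drawn, and evaluate entropies in the state at that moment. Let $Q$ be $F_{2i-2}$ without row $i$. Let $e_t$ be the entropy of word $t+1$ of the rotated row, given its first $t$ words and $Q$, averaged over $s_i$. Dropping the first word from the condition cannot lower the entropy, by strong subadditivity. Since $s_i+1$ is also uniform, $e_{t+1}\le e_t$. Thus
\[
\Ex_{s_i}H(U_iY_i|V_iQ)=\sum_{t=j}^{n-1}e_t\le(n-j)e_j .
\]
Measuring $F_{2i-1}=Y_iV_iQ$ writes its marginal as a mixture of the post-measurement marginals. On average, this does not raise $H(Y_i|V_iQ)$, by concavity. It lowers it by at most the entropy of the outcome, which is at most $\log(4nw)$. Lemma~\ref{lem:step}(c) now gives
\[
\Ex g_i\ge e_j-\log(4nw)-2,\quad\Ex(f_i+g_i)\le(n-j)e_j+8 .
\]
As $n-j\ge6$, \eqref{eq:size} yields $\Ex(v_i-y_i)\le(\log N)/w\le1/25$. By convexity,
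\[
(\tfrac34)^{y_i}(\tfrac54)^{v_i}\le(1-\tfrac{y_i}4)(1+\tfrac{v_i}4)\le1+\tfrac{v_i-y_i}4 .
\]
The left side therefore has conditional mean at most $1.01$. Apply Markov's inequality to the product over $i$. The probability that $\sum_iv_i\ge3c/8$ and $\sum_iy_i<0.172c$ is at most
\[
\big(1.01\,(4/3)^{0.172}(4/5)^{3/8}\big)^c\le2^{-0.034c}\le\delta .
\]
Call $\ba$ \emph{good} if $\sum_ig_i\ge0.172B$. Averaged over the shifts, $\ba$ is good with probability at least $1-2\delta$.

\emph{Step 4: recombination.}
Fix the shifts, and let $\omega^\ba$ be the final state. Lemma~\ref{lem:step}(a) at step $2i$ remains true after the later steps, because they conjugate both sides by operators on $F_{2i}$. Trace $F_{2i}$ down to $Y_{i+1}\cdots Y_cF_{2c}$ and chain the $c$ inequalities. For good $\ba$, this gives
\begin{equation}\label{eq:branch}
\omega^\ba_{C_{j+1}F_{2c}}\le2^{-0.172B}I\otimes\omega^\ba_{F_{2c}} .
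\end{equation}

Let $\psi$ purify $\omega$, and apply the projectors of $\ba$ to it in order to obtain $\psi_\ba$. Then $\psi=\sum_\ba\psi_\ba$ and $\|\psi_\ba\|^2=P_\ba$. These vectors are orthogonal. Indeed, suppose two sequences first differ at step $t$, where the current state is $\omega'$. All later projectors act within $F_t$. So the inner product has the form $\Tr(O\,\Pi_a\omega'_{F_t}\Pi_{a'})$ with $a\ne a'$, which is zero.

Put $\phi=\sum_{\ba\text{ good}}\psi_\ba$. Then $\|\phi\|\le1$, and $\|\psi-\phi\|^2$ is the probability that $\ba$ is not good. The Cauchy--Schwarz inequality gives
\[
|\phi\rangle\langle\phi|\le Z\sum_{\ba\text{ good}}P_\ba^{-1/2}|\psi_\ba\rangle\langle\psi_\ba| .
\]
By \eqref{eq:branch}, the cq marginal of $\phi$ on $C_{j+1}F_{2c}$ is at most $Z^22^{-0.172B}I\otimes\sigma$, where $\sigma=Z^{-1}\sum_\ba\sqrt{P_\ba}\,\omega^\ba_{F_{2c}}$ is a state. By \eqref{eq:Z}, its min-entropy is at least $0.126B\ge\gamma+3\lambda$. Discard the $r$ extra sub-blocks and average over the shifts using \eqref{eq:b2}.
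\end{proof}

\subsubsection{Arbitrary side information}
The hypothesis of Theorem~\ref{thm:shift} involves $\dim E$. The next lemma removes this dependence. Call a normalized cq state \emph{$k$-regular} if, with $d=\dim E$,
\begin{equation}\label{eq:reg}
\|\omega_{XE}\|\le2^{\lambda+2-k}/d,\qquad\|\omega_E\|\le2^{\lambda+2}/d .
\end{equation}

\begin{lemma}\label{lem:red}
Let $(Y,V)$ be a function of the buffer $X$ and the seed. Suppose $H_{\min}^\eta(Y|VSE)\ge b$ for every $k$-regular state. Then every $k$-source satisfies
\[
H_{\min}^{\eta'}(Y|VSE)\ge b-\log(3N),\quad\eta'=\sqrt{3N}(\eta+\sqrt{2\delta}).
\]
\end{lemma}
\begin{proof}
Replace $\sigma$ by $(\sigma+\rho_E)/2$, so that $\rho_x\le2^{1-k}\sigma$ and $\rho_E\le2\sigma$. Let $P_i$ be the nonzero spectral projectors of $\sigma$ for the intervals $(2^{-i-1},2^{-i}]$. Put $d_i=\operatorname{rank}P_i$, $q_i=2^{-i}d_i$ and $p_i=\Tr P_i\rho_E$. Then $\sum_iq_i\le2$.

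Call $i$ \emph{heavy} if $p_i\ge\delta q_i/2$. For heavy $i$, the state $\omega^i=P_i\rho P_i/p_i$ is $k$-regular on the range of $P_i$. The other indices have total weight at most $\delta$.

For $i<j$, H\"older's inequality gives
\[
\|P_i\rho_xP_j\|_1\le\|P_i\sqrt{\rho_x}\|_1\|\sqrt{\rho_x}P_j\|\le\sqrt{2^{1-j}d_i\Tr P_i\rho_x}.
\]
There are at most $2^{2N}$ values of $x$, so
\[
\|P_i\rho P_j\|_1\le2^N\sqrt{2p_iq_i}\;2^{-(j-i)/2}.
\]
Summed over all ordered pairs of distinct indices congruent modulo $3N$, these norms total at most $8\cdot2^{-N/2}\le\delta$.

For each residue $t$ modulo $3N$, put $Q_t=\sum_{i\equiv t}P_i$ and $\xi_t=\sum_{\text{heavy }i\equiv t}p_i\omega^i$. By \eqref{eq:b1}, $\sum_t\beta(Q_t\rho Q_t,\xi_t)^2\le2\delta$.

Now apply the function. By the hypothesis and \eqref{eq:b2}, the image of $\xi_t$ is within $\eta\sqrt{\Tr\xi_t}$ of some $\tau_t\le2^{-b}I_Y\otimes\sigma_t$ with $\Tr\sigma_t\le\Tr\xi_t$. Let $\psi$ purify the image of $\rho$. Then $Q_t\psi$ purifies the image of $Q_t\rho Q_t$, and $\sum_tQ_t\psi=\psi$. By Uhlmann's theorem and the triangle inequality, there are purifications $\phi_t$ of $\tau_t$ with
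\[
\textstyle\big(\sum_t\|Q_t\psi-\phi_t\|^2\big)^{1/2}\le\eta+\sqrt{2\delta}.
\]
The vector $\phi=\sum_t\phi_t$ satisfies $\|\psi-\phi\|\le\eta'$ and $|\phi\rangle\langle\phi|\le3N\sum_t|\phi_t\rangle\langle\phi_t|$. Its marginal is therefore at most $3N\,2^{-b}I_Y\otimes\sum_t\sigma_t$. Normalize $\phi$ if its norm exceeds one, and dephase $Y$. Neither operation increases the distance or breaks the inequality.
\end{proof}

\subsubsection{Security of the two operations}
We can now show that one of the two operations works at every entropy rate.

\begin{theorem}\label{thm:round}
Let the buffer be a $k$-source, and put $\eta=10J\sqrt{N\delta}$.
\begin{enumerate}
\item[(i)] If $k\ge(m-J)\gamma/2$, the output $K$ of $\Ext$ has $\Delta(K|SE)\le\eta$. The remaining buffer is a $(k-J\gamma)$-source given $KSE$.
\item[(ii)] If $k\le(m-J)\gamma/2$, the buffer $Y=\Fold(X)$ has $H_{\min}^\eta(Y|SE)\ge k-2\lambda$.
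\end{enumerate}
\end{theorem}
\begin{proof}
(i) The hash of one column is universal. If two columns differ in some $x_t$ with $t\le7$, the difference of their hashes is uniform. If they differ only in $x_8$, they never collide.

Suppose each of the first $J$ columns has $\eta_0$-smooth min-entropy at least $\gamma+2\lambda$, given the earlier columns, the shifts and $E$. Let $K_j$ be the hash of $C_j$. The matrices are independent of all these registers. So Lemma~\ref{lem:lhl} and \eqref{eq:b1} give $\Delta(K_{j+1}|C_1\cdots C_jSE)\le2\eta_0+\sqrt\delta$. The keys $K_1,\dots,K_j$ are functions of $C_1\cdots C_jS$. The triangle inequality therefore gives
\begin{equation}\label{eq:hyb}
\Delta(K|SE)\le J(2\eta_0+\sqrt\delta).
\end{equation}
Theorem~\ref{thm:shift} and Lemma~\ref{lem:red} allow $\eta_0=\sqrt{24N\delta}$, which proves the first claim. For each seed, $X$ is determined by $K$ and the remaining buffer. Their joint state with $SE$ is thus at most $2^{J\gamma-k}I\otimes\pi_K\otimes\rho_S\otimes\sigma$, which proves the second.

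(ii) First let $\omega$ be $k$-regular, and put $\theta=2^{\lambda+2-k}/d$. Split it spectrally as $\omega=\omega^-+\omega^+$, where $\omega^-$ holds the eigenvalues that are at most $2^{-J\gamma}\theta$. Each output of $\Fold$ has $2^{J\gamma}$ preimages, so $\|\Fold(\omega^-)\|\le\theta$ for every seed. We show that folding hardly changes the spectrum of $\omega^+$. We may assume $p=\Tr\omega^+>0$.

Write $\omega^+_x=G_xG_x^\dagger$, where $G_x$ maps a space $R_x$ of dimension $\operatorname{rank}\omega^+_x$ into $E$. Let $R=\bigoplus_xR_x$, and let $\Gamma$ be the operator on $R$ with blocks $G_x^\dagger G_{x'}$. It has the same nonzero eigenvalues as $\omega^+_E$. For $z\in\{0,1\}^{m\gamma}$, let $W_z$ act on $R_x$ as $(-1)^{z\cdot x}$. Define a dual source with value $z$ and side information $R$ by
\[
\nu_z=2^{-m\gamma}W_z\Gamma W_z .
\]
Its marginal $\nu_R=\bigoplus_xG_x^\dagger G_x$ has the nonzero spectrum of $\omega^+$. Since $\dim R\le p\,2^{J\gamma}/\theta$, \eqref{eq:reg} gives
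\[
\|\nu/p\|\dim R\le2^{k-(m-J)\gamma}\le2^{-(m-J)\gamma/2}.
\]
So Theorem~\ref{thm:shift} applies directly to $\nu/p$.

Let $L$ be the key map of $\Ext$ with the same shifts and the matrices $M_t^T$. By \eqref{eq:hyb} with $\eta_0=\sqrt{2\delta}$, the key $K=Lz$ satisfies $\Delta(K|SR)\le4J\sqrt\delta$ for $\nu/p$, and hence for $\nu$.

On each processed column, the kernel of $\Fold$ consists of the vectors $(M_1u,\dots,M_7u,u)$. The inner product of such a vector with $z$ is $u\cdot(z_8+\sum_tM_t^Tz_t)$. Hence $\ker\Fold=(\ker L)^\perp$. Summing characters over a coset of $\ker L$ gives
\[
\sum_{z:\,Lz=Lz_0}\nu_z=2^{-J\gamma}W_{z_0}\Gamma'W_{z_0},
\]
where $\Gamma'$ keeps only the blocks of $\Gamma$ with $\Fold(x)=\Fold(x')$. The part of $\Gamma'$ that belongs to an output $y$ has the nonzero eigenvalues of $\sum_{x:\Fold(x)=y}G_xG_x^\dagger$. So $\Gamma'$ has the nonzero spectrum of $\Fold(\omega^+)$. Applying \eqref{eq:b3} for each seed and each value of $K$, we obtain
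\[
\Ex_S\sum_i\Big(\sqrt{\mu_i(\Fold(\omega^+))}-\sqrt{\mu_i(\omega^+)}\Big)^2\le16J^2\delta .
\]

Every $\mu_i(\omega^+)$ is at most $\theta$. For each seed, lower the eigenvalues of $\Fold(\omega^+)$ that exceed $\theta$ to $\theta$. This moves the joint state with $S$ by at most $4J\sqrt\delta$. Adding $\Fold(\omega^-)$ gives a cq state of norm at most $2\theta$ for each seed. By \eqref{eq:b2},
\[
H_{\min}^{4J\sqrt\delta}(Y|SE)_\omega\ge k-\lambda-3 .
\]
Lemma~\ref{lem:red} extends this to all $k$-sources, because $3+\log(3N)\le\lambda$ and $\sqrt3(4J+\sqrt2)\le10J$.
\end{proof}

\subsection{Complete Privacy Amplification Algorithm}

The SEF operations are repeated until at most 47 sub-blocks remain. Two standard hashes complete the algorithm.

The \emph{final hash} maps the remaining $x_1,\dots,x_m$ to $l'<m\gamma$ bits. It is a modified Toeplitz form \cite{HT} of the block pattern of DM3H. With $u=\lfloor l'/\gamma\rfloor$, it returns the first $l'$ bits of $y_1\Vert\cdots\Vert y_{u+1}$, where
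\begin{equation}\label{eq:final}
y_i=\mathbf 1_{i\le u}\,x_i+\sum_{j=u+1}^mM_{i+j-u-1}x_j .
\end{equation}
To see that it is universal, let $x_j$ be the last nonzero sub-block of an input difference. If $j\le u$, then $y_j\ne0$. Otherwise, each $y_i$ applies to $x_j$ a matrix on which $y_1,\dots,y_{i-1}$ do not depend, so the output is uniform.

The \emph{tree hash} \cite{WC} recovers the few bits of entropy that are still unused, as in \cite{RRV}. Each level replaces pairs $(x,x')$ of sub-blocks by $x+Mx'$, using one new matrix for the whole level. An unpaired sub-block is passed on. The root is multiplied by one more matrix. This takes $m_0$ multiplications in total. A nonzero difference vanishes at a given level with probability at most $2^{-\gamma}$. The first $l_2$ output bits therefore satisfy Lemma~\ref{lem:lhl} with
\begin{equation}\label{eq:tree}
\zeta=\lceil\log m_0\rceil\,2^{l_2-\gamma}.
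\end{equation}

Algorithm~\ref{alg} gives the whole procedure. Every operation uses a fresh seed. The sequence of operations depends only on the public parameters.

\begin{algorithm}
\caption{SEF Privacy Amplification}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $X\in\{0,1\}^N$, $l\le N$, parameters \eqref{eq:par}, seed $S$
\Statex \textbf{Output:} $K\in\{0,1\}^l$
\State Pad $X$ with zeros to $m_0$ sub-blocks
\State $z\gets$ tree hash of $X$
\State $m\gets m_0$, $\kappa\gets l$, $K_1\gets$ empty string
\While{$m\ge48$}
  \State $J\gets\lfloor m/48\rfloor$
  \If{$\kappa\ge(m-J)\gamma/2$}
    \State Apply $\Ext$ and append its output to $K_1$
    \State $\kappa\gets\kappa-J\gamma$
  \Else
    \State Apply $\Fold$, and set $\kappa\gets\kappa-2\lambda$
  \EndIf
  \State $m\gets m-J$
\EndWhile
\State Append \eqref{eq:final} to $K_1$, with $l'=\max\{0,\kappa-2\lambda\}$
\State $K_2\gets$ first $l-|K_1|$ bits of $z$
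\State \textbf{return} $K=K_1\Vert K_2$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $k$-source with $k\ge l$, Algorithm~\ref{alg} returns an $l$-bit key with
\begin{equation}\label{eq:main}
\tfrac12\|\rho_{KSE}-\pi_K\otimes\rho_{SE}\|_1\le\tfrac12\,2^{(l-k)/2}+\varepsilon .
\end{equation}
\end{theorem}
\begin{proof}
We first check that the lengths are valid. The inequality $\kappa\le m\gamma$ holds initially and is preserved by both branches, so $l'<m\gamma$.

Let $T$ be the number of rounds, which is zero if $m_0<48$. A round passes the $J$ integers $m'\in(m-J,m]$, and each has $1\le\lfloor m'/48\rfloor\le J$. So for $m_0\ge48$,
\begin{equation}\label{eq:T}
T\le\sum_{m'=48}^{m_0}\frac1{\lfloor m'/48\rfloor}\le48\Big(1+\ln\frac{m_0}{48}\Big)\le34\log N .
\end{equation}
Put $l_1=|K_1|$ and $l_2=l-l_1$. The counter $\kappa$ is positive after every extraction, and $l'\le\max\{0,\kappa\}$. Hence $l_2\ge0$. Each fold, and the final hash, leaves at most $2\lambda$ bits unused. Thus $l_2\le2\lambda(T+1)\le70\lambda\log N$. Since $\gamma\ge93\lambda\log N$, the string $z$ is long enough, and $\zeta\le\delta$ in \eqref{eq:tree}.

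Next we bound the error of $K_1$ by backward induction over the rounds. The claim is that, if the buffer is a $\kappa$-source given any side information $F$, the part $K'$ of $K_1$ still to be produced satisfies
\[
\textstyle\Delta(K'|SF)\le\sqrt\delta+20\sqrt{N\delta}\sum J ,
\]
where the sum is over the remaining rounds. With no round left, this is Lemma~\ref{lem:lhl} and \eqref{eq:b1}. In an extraction round, add the new key and seed to $F$. By Theorem~\ref{thm:round}(i) and the triangle inequality, the error grows by at most $10J\sqrt{N\delta}$. In a folding round, add the seed to $F$ and replace the state by the $(\kappa-2\lambda)$-source of Theorem~\ref{thm:round}(ii). The error grows by at most $20J\sqrt{N\delta}$. This proves the claim.

The input is an $l$-source. Moreover, $\sum J\le N/\gamma$, $\sqrt\delta\le\varepsilon N^{-3/2}$ and $\gamma\ge375$. Therefore
\[
\Delta(K_1|SE)\le\varepsilon N^{-3/2}+20\varepsilon/\gamma\le\varepsilon/2 .
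\]

Finally, the original $X$ is a $(k-l_1)$-source given $E$, $K_1$ and the seeds of $K_1$. The seed of the tree hash is independent of these. By Lemma~\ref{lem:lhl}, $K_2$ adds at most $\frac12(2^{(l-k)/2}+\sqrt\delta)$ to the trace distance. Together with \eqref{eq:b1}, this proves \eqref{eq:main}.
\end{proof}

In particular, $l=\lfloor k-2\log(1/\varepsilon)\rfloor$ gives trace distance at most $3\varepsilon/2$. If the protocol bounds a smooth min-entropy, twice the smoothing parameter is added as usual.

\section{Architecture for the Linear-Time PA Algorithm}

We consider an on-chip datapath attached to an external random-access memory, which holds the buffer, the seed and the key. Time is counted as gate operations in the datapath plus bits transferred, with transfers made in whole words.

\subsection{Top-Level Architecture}

The datapath consists of an address generator, one multiplication unit and an XOR accumulator. The rotations move no data: the address generator adds $s_i$ modulo $n$ when it reads row $i$. After a round, the deleted words are overwritten by surviving words from the end of the buffer. This reordering depends only on the seed, so it does not affect security.

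During a round, the chip holds seven matrix seeds, $c$ shifts, one operand and one accumulator. The shifts occupy at most $c\log N<\gamma/3$ bits. With $\gamma$-bit matrix seeds, the total is below $10\gamma$ bits, plus the workspace of the multiplication unit.

\subsection{Multiplication Unit}

Any uniform-output family can be used. A Toeplitz or binary-field multiplier needs $O(\gamma\log\gamma\log\log\gamma)$ bit operations \cite{Sch}. Druk and Ishai \cite{DI} constructed a uniform-output family that is evaluated by a uniform circuit of $O(\gamma)$ gates from $O(\gamma)$ seed bits (see also \cite{BIR}). That family has large constants, and we use it only for the asymptotic bound.

\begin{theorem}\label{thm:cost}
For every $l\le N$, Algorithm~\ref{alg} uses at most
\begin{enumerate}
\item[(i)] $8m_0+247$ multiplications and as many sub-block XORs;
\item[(ii)] $20m_0+O(1)$ sub-block transfers of data;
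\item[(iii)] $7T+\lceil\log m_0\rceil+48$ matrices and $cT$ shifts, with $T$ bounded by \eqref{eq:T}.
\end{enumerate}
With the smallest admissible $c$ and $w$ and the family of \cite{DI}, the time is $O(N+\gamma)$, the on-chip memory is $O(\gamma)=O(\log N\log(N/\varepsilon))$ bits, and the seed length is $O(\log^2N\log(N/\varepsilon))$ bits.
\end{theorem}
\begin{proof}
Let $m\le47$ sub-blocks remain after the loop. The rounds use $7(m_0-m)$ multiplications. The final hash uses $(u+1)(m-u)\le(m+1)^2/4\le7m+247$, and the tree hash uses $m_0$. Each product is followed by at most one XOR. This proves (i).

Each deleted sub-block accounts for at most eight reads, seven writes, and two transfers to fill its place. Each node of the tree accounts for at most three transfers. The final hash has constant size. This proves (ii).

For (iii), a round uses seven matrices, the final hash at most 47, and the tree $\lceil\log m_0\rceil+1$. Finally, each word address is obtained by $O(1)$ additions and comparisons on $O(\log N)=O(w)$ bits. The asymptotic bounds now follow from \eqref{eq:par} and \eqref{eq:T}.
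\end{proof}

\section{Performance Analysis}

The figures in this section are evaluations of the bounds above. We have not built the design and report no measured throughput.

\subsection{Input Block Size and Output Size}

The choice $w=1024$ and $c=5912$ satisfies \eqref{eq:par} for all $N\le10^{12}$ at $\varepsilon=10^{-10}$, since then $\lambda\le187$. It gives $\gamma=756{,}736$. A submatrix of a uniform-output matrix is uniform-output. We may therefore multiply in $\mathrm{GF}(2^{756839})$, for which an irreducible trinomial is known \cite{BLZ}.

The operands then have exactly the length used in \cite{Cheng}, although they are binary polynomials rather than integers. The algorithm of \cite{Cheng} performs $\lceil N/756839\rceil(\lfloor l/756839\rfloor+1)$ multiplications in its main loop. Table~\ref{tab:count} compares the two.

\begin{table*}[t]
\centering
\caption{Multiplications of 756,839-bit operands and seed lengths. SEF entries are upper bounds for every $l$.}
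\label{tab:count}
\begin{tabular}{cccccc}
\hline
 & \multicolumn{3}{c}{Multiplications} & \multicolumn{2}{c}{Seed bits}\\
$N$ & \cite{Cheng}, $l=N/10$ & \cite{Cheng}, $l=N/2$ & SEF & \cite{Cheng}, $l=N/10$ & SEF\\
\hline
$10^8$ & 1,862 & 8,911 & 1,311 & $1.1\times10^8$ & $5.6\times10^8$\\
$10^9$ & 175,826 & 873,842 & 10,823 & $1.1\times10^9$ & $1.2\times10^9$\\
$10^{10}$ & $1.7\times10^7$ & $8.7\times10^7$ & 105,967 & $1.1\times10^{10}$ & $1.8\times10^9$\\
$10^{12}$ & $1.7\times10^{11}$ & $8.7\times10^{11}$ & $1.1\times10^7$ & $1.1\times10^{12}$ & $3.0\times10^9$\\
\hline
\end{tabular}
\end{table*}

The work per input bit of SEF stays bounded as $N$ grows. At $10^9$ bits, the size identified as a bottleneck in \cite{Cheng}, the multiplication count is lower by a factor of at least 16 for $l=N/10$ and 80 for $l=N/2$. The seed bound improves on DM3H only above about $10^9$ bits. For outputs of only a few sub-blocks, DM3H needs fewer multiplications.

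\subsection{Resource Consumption}

The number of multiplications alone can also be reduced by a second transform across sub-blocks, or by encode-hash-combine constructions \cite{Nandi}. These remain universal families and so keep a seed of linear length. Table~\ref{tab:asym} therefore compares total time, seed and output with the best general constructions known to us.

\begin{table*}[t]
\centering
\caption{Comparison at a constant entropy rate below one. Additive constants in the output are omitted, $\alpha>0$ is any constant, and $\tilde O$ hides polylogarithmic factors. The last row assumes $\log(1/\varepsilon)=O(N/\log N)$.}
\label{tab:asym}
\begin{tabular}{lcccc}
\hline
Scheme & Time & Seed & Output & Quantum-proof\\
\hline
DM3H \cite{Cheng} & $O(N^2\log\gamma/\gamma)$ & $\Theta(N)$ & $k-2\log(1/\varepsilon)$ & yes\\
Toeplitz and dual universal \cite{HT} & $O(N\log N)$ & $\Theta(N)$ & $k-2\log(1/\varepsilon)$ & yes\\
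Linear-size hashing \cite{IKOS,DI,BIR} & $O(N)$ & $\Theta(N)$ & $k-2\log(1/\varepsilon)$ & yes\\
Trevisan \cite{DPVR,DR} & $\tilde O(N\log(1/\varepsilon))$ & $O(\log N\log^2(N/\varepsilon))$ & $k-4\log(1/\varepsilon)$ & yes\\
Doron--Ribeiro \cite{DR} & $\tilde O(N)$ & $O(\log(N/\varepsilon))$ & $(1-\alpha)k$ & not claimed\\
Cheng--Wu \cite{CW} & $\mathrm{poly}(N)$ & $O(\log(N/\varepsilon))$ & $(1-\alpha)k$ & yes\\
SEF & $O(N)$ & $O(\log^2N\log(N/\varepsilon))$ & $k-2\log(1/\varepsilon)$ & yes\\
\hline
\end{tabular}
\end{table*}

Compared with linear-size hashing, SEF keeps the time and the key length while reducing the seed and the datapath from linear to polylogarithmic size. Compared with Trevisan's extractor, it makes the time linear and halves the entropy loss, without increasing the order of the seed length. The constructions of \cite{DR,CW} have shorter seeds but do not extract all the entropy.

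Two limits should be noted. The linear time bound uses random access to words and is not a bound on the size of a single circuit. In addition, SEF is not a universal family when its seed is shorter than its output. It can replace universal hashing in security proofs that bound the smooth min-entropy. We do not claim the sharper bounds known for universal hashing in terms of other entropies \cite{RegTom}.

\section{Conclusion}

We have given a PA algorithm that meets the quantum leftover hash bound, up to an additive $\varepsilon$, with about eight multiplications per sub-block. Its seed and on-chip memory are polylogarithmic in the block size, and its total time can be made linear. This removes the quadratic cost that limits FPGA-based PA with large inputs and outputs.

The main remaining task is a hardware implementation, which would show how much of the reduction in operations becomes throughput. Reducing the number of rounds would also extend the seed advantage to blocks below $10^9$ bits.

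\end{document}
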